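\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\en}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Norm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}

\title[A multiplier proof for exterior Neumann problems in $2$D]
{A multiplier proof of almost global existence for exterior Neumann problems of cubic wave equations in $2$D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the almost global existence theorem of Katayama, Kubo and Lucente for cubic wave equations outside a convex planar obstacle with the Neumann condition. The proof rests on one multiplier identity in conformal coordinates, and it improves the lifespan from $\exp(C\ve^{-1})$ to $\exp(C\ve^{-2})$.
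\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded convex open set $\mathcal O\subset\R^2$ with smooth boundary, whose curvature is allowed to vanish. We write $\Omega=\R^2\setminus\overline{\mathcal O}$ and $\pa u=(\pa_tu,\nabla_xu)$, and $\pa_\nu$ is the normal derivative on $\pa\Omega$. This note concerns the lifespan of small solutions to
\begin{equation}\label{eq.P}
\begin{array}{ll}
(\pa_t^2-\Delta)u=G(\pa u), & t>0,\ x\in\Omega,\\
\pa_\nu u=0, & t>0,\ x\in\pa\Omega,\\
(u,\pa_tu)=(\phi,\psi), & t=0,\ x\in\Omega.
\end{array}
\end{equation}
Here $G$ is a real homogeneous cubic polynomial, and $\phi,\psi$ are smooth on $\overline\Omega$ with compact support. Their size is measured by the norms
\[
\|\varphi\|_{H^{m,n}(\Omega)}^2=\sum_{|\alpha|\le m}\int_\Omega(1+|x|^2)^n|\pa_x^\alpha\varphi|^2\,dx .
\]

Without an obstacle, data of size $\ve$ give a lifespan of at least $\exp(C\ve^{-2})$, and in general no more (see Godin \cite{G93}). Kubo \cite{K14} reached the same bound for the Dirichlet problem outside a star-shaped obstacle; quasilinear Dirichlet problems are treated in \cite{LRX25,HY26}. For \eqref{eq.P}, Katayama, Kubo and Lucente \cite{KKL13} proved the lower bound $\exp(C\ve^{-1})$. They derive weighted pointwise estimates from the local energy decay of \cite{SS03} and from estimates for the Cauchy problem, by a cut-off decomposition. They then combine these with elliptic estimates and a hierarchy of energies growing at different rates. Hou, Yin and Yuan \cite{HYY26} have developed the pointwise method for quasilinear Neumann problems. They state a lifespan $\exp(\ve^{-2+\delta})$ for the membrane equation, and quote $\exp(C\ve^{-1})$ as the known bound for general cubic terms.

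Smooth solutions exist only for compatible data.

\begin{definition}\label{def.comp}
Put $\phi_0=\phi$, $\phi_1=\psi$ and $\phi_j=\Delta\phi_{j-2}+G_{j-2}$ for $j\ge2$, where $G_{j-2}$ is obtained by expanding $\pa_t^{j-2}G(\pa u)$ with the Leibniz rule and replacing each $\pa_t^iu$ by $\phi_i$. The data are \emph{compatible} if $\pa_\nu\phi_j=0$ on $\pa\Omega$ for all $j\ge0$.
\end{definition}

We prove the following statement, which contains \cite[Theorem~1.1]{KKL13}.

\begin{theorem}\label{thm.main}
There are $\ve_0,C>0$, depending only on $\mathcal O$ and $G$, with the following property. If $0<\ve\le\ve_0$, and if $\phi,\psi\in C^\infty(\overline\Omega)$ are compactly supported, compatible, and satisfy
\begin{equation}\label{eq.small}
\|\phi\|_{H^{51,16}(\Omega)}+\|\psi\|_{H^{50,16}(\Omega)}\le\ve,
\end{equation}
then \eqref{eq.P} has a unique solution $u\in C^\infty([0,T_\ve)\times\overline\Omega)$ with
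\[
T_\ve\ge\exp(C\ve^{-2}).
\]
\end{theorem}

\begin{rem}
It is asked in \cite[Remark~1.4]{KKL13} whether $\exp(C\ve^{-1})$ is sharp for the Neumann problem. Theorem~\ref{thm.main} shows that it is not.
\end{rem}

\begin{rem}
We quote two results: the Riemann mapping theorem with boundary regularity, and local existence. No decay estimate is used, either in $\Omega$ or in $\R^2$.

We map $\Omega$ conformally onto a half-cylinder. The rotation of the cylinder preserves the Neumann condition, and normal derivatives can be read off from the equation. This removes the need for cut-offs and elliptic estimates. Convexity becomes a differential inequality for the conformal factor, which makes an explicit Morawetz multiplier positive. The usual multiplier fails in two dimensions, because the energy does not control the angular mean of the solution. We repair it with a nonlocal term that annihilates constants and has a favorable sign. As far as we know, this correction is new.
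\end{rem}

\begin{rem}
The other ideas have well-known sources. Replacing decay in $t$ by a weighted space-time $L^2$ estimate and a weighted Sobolev inequality is the method of Keel, Smith and Sogge \cite{KSS02} in three dimensions. The multiplier method is due to Morawetz (see \cite{M75} for exterior problems). Our family of multipliers is modelled on that of Rodnianski \cite{S05} and Metcalfe and Sogge \cite{MS06}. That a loss of derivatives in a local energy estimate can be tolerated is known from \cite{MS05}. The two-dimensional obstruction is discussed by Hepditch and Metcalfe \cite{HM23}, who use the Dirichlet condition and weighted energies to overcome it. A reduction to the exterior of a disc was used for blow-up results in \cite{LLWW20}.
\end{rem}

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\mathcal O$, $G$ and the number of derivatives involved, and $A\simeq B$ if $A\lesssim B\lesssim A$. The subscripts $t,s,r,\theta$ denote derivatives.

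\subsection{Conformal coordinates}
Let
\[
f(z)=\gamma z+\gamma_0+\gamma_1z^{-1}+\cdots,\qquad\gamma>0,
\]
map $\{|z|>1\}$ conformally onto $\Omega$. Since $\pa\Omega$ is smooth, $f$ extends to a smooth diffeomorphism of $\{|z|\ge1\}$ onto $\overline\Omega$ with $f'\ne0$. This is the Kellogg--Warschawski theorem \cite[Theorems~3.5 and~3.6]{P92}, applied after an inversion. We set
\[
x=f(z),\qquad z=re^{i\theta},\qquad r=e^s,\qquad\rho=|zf'(z)|^2,\qquad\tau=\tanh s,
\]
and identify $\overline\Omega$ with the half-cylinder $\Sigma=\{(s,\theta):s\ge0,\ \theta\in\R/2\pi\mathbb Z\}$. Then $dx=\rho\,ds\,d\theta$, and \eqref{eq.P} reads
\begin{equation}\label{eq.L}
Lu:=\rho u_{tt}-u_{ss}-u_{\theta\theta}=\rho\,G(\pa u),\qquad u_s|_{s=0}=0 .
\end{equation}

Convexity enters only through the last inequality of the next lemma, which is classical.

\begin{lemma}\label{lem.rho}
We have $\rho\simeq r^2$, $|\pa_\theta^l\rho|\lesssim1$ for each $l\ge1$, and $\rho_s\ge2\tau\rho$.
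\end{lemma}

\begin{proof}
Since $f'=\gamma+O(z^{-2})$, the function $\rho-\gamma^2r^2$ is bounded together with its $\theta$-derivatives. As $\rho>0$, the first two assertions follow.

Let $p=1+zf''/f'$, so that $\rho_s=2\rho\re p$ and $p=1+O(z^{-2})$. On $|z|=1$, $\re p$ is the $\theta$-derivative of the argument of the tangent vector $izf'(z)$, which is nonnegative by convexity. Hence $\re p\ge0$ for $|z|\ge1$. The function $w=(p-1)/(p+1)$ thus satisfies $|w|\le1$ and $w=O(z^{-2})$, so $|w|\le r^{-2}$ by the Schwarz lemma. Therefore
\[
\re p=\frac{1-|w|^2}{|1-w|^2}\ge\frac{1-|w|}{1+|w|}\ge\frac{1-r^{-2}}{1+r^{-2}}=\tau.\qedhere
\]
\end{proof}

For a function $g$ on $\Sigma$, we denote its mean in $\theta$ by $\bar g$, and put
\[
\tilde g=g-\bar g,\qquad\int g=\int_0^\infty\bar g\,ds,\qquad\|g\|^2=\int|g|^2 .
\]
Wirtinger's inequality says that $\overline{\tilde g^2}\le\overline{g_\theta^2}$.

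\subsection{Vector fields}
We put
\[
Dv=(v_t,v_r,r^{-1}v_\theta),\qquad\Gamma^\alpha=\pa_t^j\pa_\theta^k,\qquad[\alpha]=j+3k\quad\text{for }\alpha=(j,k).
\]
Thus an angular derivative counts as three time derivatives. The operators $\Gamma^\alpha$ commute with $D$ and $\pa_r$, and they preserve the boundary condition in \eqref{eq.L}. Since
\[
(\pa_{x_1}-i\pa_{x_2})u=\frac{e^{-i\theta}}{f'(z)}\,(u_r-ir^{-1}u_\theta),
\]
$G(\pa u)$ is a cubic form in $Du$. Its coefficients are smooth functions on $\Sigma$, bounded together with their $\theta$-derivatives. Equation \eqref{eq.L} gives $u_{rr}=|f'|^2(u_{tt}-G)-r^{-1}u_r-r^{-2}u_{\theta\theta}$, and so
\begin{equation}\label{eq.normal}
\pa_rDu=A_0\,Du+A_1\,\pa_tDu+A_2\,\pa_\theta Du-\bigl(0,\ r^{-2}\rho\,G(\pa u),\ 0\bigr),
\end{equation}
where the matrices $A_i$ have entries of the same kind.

\subsection{Local existence}
Smooth solutions of \eqref{eq.P} are unique and propagate with speed at most one, by the energy identity on cones. We use the local theory of Shibata and Nakamura in the same form as \cite{KKL13} does.

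\begin{theorem}[\cite{SN89}]\label{thm.local}
For each $K>0$ there is $t_K>0$ such that \eqref{eq.P} has a solution in $C^\infty([0,t_K]\times\overline\Omega)$ for all smooth, compactly supported, compatible data with $\|\phi\|_{H^9(\Omega)}+\|\psi\|_{H^8(\Omega)}\le K$.
\end{theorem}

\subsection{The local energy estimate for the linear equation}
In this subsection and in Section~\ref{sec.linear}, the functions $v,F,h$ are smooth on $[0,T]\times\Sigma$ and vanish for large $s$. We need the energy density and a version of it that degenerates at the boundary:
\[
Q[v]=\rho v_t^2+v_s^2+v_\theta^2\simeq r^2|Dv|^2,\qquad
Q_*[v]=\tau^2\rho v_t^2+v_s^2+\tau^2v_\theta^2 .
\]
We put $E[v](t)=\int Q[v]=\frac1{2\pi}\int_\Omega|\pa v|^2dx$ and
\[
\Norm{v}_T^2=\sup_{0\le t\le T}E[v](t)+\sup_{R\ge1}\frac1R\int_0^T\!\!\int_{r\le R}Q_*[v]\,dt .
\]

\begin{lemma}\label{lem.elem}
{\rm(i)} We have
\[
\int_0^T\!\!\int r^{-3/2}Q_*[v]\,dt\lesssim\Norm v_T^2,\qquad
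\int_0^T\!\!\int r^{-1}Q_*[v]\,dt\lesssim\log(2+T)\,\Norm v_T^2 .
\]
{\rm(ii)} If $\omega=\omega(s)>0$ and $\omega\simeq1$ on $[0,1]$, then
\begin{gather*}
\int\omega\,\tilde v^2\lesssim\int\omega\,Q_*[v],\\
\int\omega\rho v_t^2\lesssim\int\omega\,(Q_*[v]+Q_*[v_t]),\qquad
\int\omega v_\theta^2\lesssim\int\omega\,(Q_*[v]+Q_*[v_\theta]).
\end{gather*}
\end{lemma}

\begin{proof}
For (i), sum over the shells $2^n\le r\le2^{n+1}$. In the second inequality only the shells with $2^n\le1+T$ are needed, since the region $r\ge1+T$ contributes at most $\sup_tE[v]$.

For (ii), note that $g(s)^2\le2g(s')^2+2\int_0^1g_s^2\,ds$ for $s,s'\in[0,1]$. Averaging over $s'\in[1/2,1]$ gives $\int_0^1g^2\,ds\lesssim\int_0^1(\tau^2g^2+g_s^2)\,ds$. Apply this to $g=\tilde v$, $v_t$ and $v_\theta$, and use Wirtinger's inequality and the fact that $\tau\simeq1$ for $s\ge1$.
\end{proof}

The following estimate is the core of the paper. Its proof is in Section~\ref{sec.linear}.

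\begin{theorem}\label{thm.linear}
Let $Lv=\rho F+h$ and $v_s|_{s=0}=0$. Suppose that $h\equiv0$ or $\bar v\equiv0$. Then, uniformly in $T$ and in the supports,
\[
\Norm v_T\lesssim E[v](0)^{1/2}+\int_0^T\|rF\|\,dt+\mathcal H,
\]
where
\[
\mathcal H=\sup_{0\le t\le T}\|h\|+\Bigl(\int_0^T\bigl(\|h\|^2+\|h_t\|^2\bigr)\,dt\Bigr)^{1/2}.
\]
\end{theorem}

\section{Reduction of the main theorem to an a priori estimate}\label{sec.abstract}

Assume \eqref{eq.small} with $\ve\le1$, and let $u$ be the smooth solution on its maximal interval $[0,T^*)$. For $t,T<T^*$ we set
\[
\cN(T)=\sum_{[\alpha]\le48}\Norm{\Gamma^\alpha u}_T,\qquad
\cS(t)=\sum_{[\alpha]\le24}\|D\Gamma^\alpha u(t)\|_{L^\infty(\Sigma)} .
\]
The quantity $\en(T)=\cN(T)+\sup_{t\le T}\cS(t)$ is finite and continuous in $T$.

\begin{claim}\label{claim}
There is $C_1\ge1$, depending only on $\mathcal O$ and $G$, such that $\en(0)\le C_1\ve$ and
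\[
\en(T)\le C_1\ve+C_1\,\en(T)^3\log(2+T)\qquad\text{whenever }\en(T)\le1 .
\]
\end{claim}

Let us deduce Theorem~\ref{thm.main}. Take $\ve\le1/(2C_1)$ and suppose that
\begin{equation}\label{eq.short}
16\,C_1^3\,\ve^2\log(2+T^*)\le1 .
\end{equation}
By the claim, $\en(T)\le2C_1\ve$ implies $\en(T)\le\frac32C_1\ve$. By continuity, $\en(T)\le2C_1\ve\le1$ for all $T<T^*$. In particular, $\pa_t^j\pa_\theta^kDu$ is bounded on $[0,T^*)\times\Sigma$ for $j+k\le8$.

Now use \eqref{eq.normal} and induction on the number of $r$-derivatives. Every derivative of $Du$ of order at most $8$ is a polynomial, with smooth coefficients, in these bounded functions. Since $T^*<\infty$, the support of $u(t)$ stays in a fixed compact set. Hence $\|\pa u(t)\|_{H^8(\Omega)}$ is bounded on $[0,T^*)$, and so is $\|u(t)\|_{L^2(\Omega)}$, by integration in $t$. The data $(u(t),u_t(t))$ are compatible, so Theorem~\ref{thm.local} continues $u$ beyond $T^*$.

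This contradiction shows that \eqref{eq.short} is false. Therefore $T^*\ge\exp(C\ve^{-2})$ with $C=1/(32C_1^3)$, if $\ve$ is small enough. The next two sections prove the claim.

\section{Energy estimates for the generalized derivatives}

\subsection{The data}
The space $H^{m,16}(\Omega)$ is an algebra for $m\ge2$. By Definition~\ref{def.comp} and induction, $\pa_t^ju(0)=\phi_j$ satisfies $\|\phi_j\|_{H^{51-j,16}(\Omega)}\lesssim\ve$ for $j\le49$. In the variable $x$, the coefficients of $\pa_\theta$ are $O(1+|x|)$ and have bounded derivatives of every positive order. Also, $[\alpha]\le48$ allows at most $16$ factors $\pa_\theta$. Using the embedding $H^2(\Omega)\subset L^\infty(\Omega)$ for $\cS(0)$, we obtain
\begin{equation}\label{eq.data}
\en(0)\lesssim\ve .
\end{equation}

\subsection{The nonlinear term}
Let $[\alpha]\le48$ and $F_\alpha=\rho^{-1}\Gamma^\alpha(\rho\,G(\pa u))$. By the Leibniz rule, $F_\alpha$ is a sum of products of three components of the vectors $D\Gamma^{\beta_i}u$, with bounded coefficients and $[\beta_1]+[\beta_2]+[\beta_3]\le[\alpha]$. At least two of the $[\beta_i]$ are at most $24$, so
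\begin{equation}\label{eq.cubic}
|F_\alpha|\lesssim\cS(t)^2\sum_{[\beta]\le[\alpha]}|D\Gamma^\beta u| .
\end{equation}
In particular, $\|rF_\alpha(t)\|\lesssim\cS(t)^2\cN(T)$ for $t\le T$.

\subsection{The commutators}
Let $\alpha=(j,k)$ with $[\alpha]\le48$, and let $v=\Gamma^\alpha u$. By \eqref{eq.L} we have $v_s|_{s=0}=0$ and
\[
Lv=\rho F_\alpha+h,\qquad
h=-\sum_{l=1}^k\binom kl(\pa_\theta^l\rho)\,\pa_t^{j+2}\pa_\theta^{k-l}u .
\]
If $k=0$ then $h=0$, and if $k\ge1$ then $\bar v=0$. So Theorem~\ref{thm.linear} applies.

By Lemma~\ref{lem.rho}, $h$ is a combination of the functions $w_t$, where $w=\pa_t^{j+1}\pa_\theta^{k-l}u$, with bounded coefficients independent of $t$. We have $\|w_t\|^2\lesssim E[w]$. Since $r^{-3/2}\rho\gtrsim1$, Lemma~\ref{lem.elem} gives
\[
\int_0^T\bigl(\|w_t\|^2+\|w_{tt}\|^2\bigr)\,dt\lesssim\Norm w_T^2+\Norm{w_t}_T^2+\Norm{w_{tt}}_T^2 .
\]
Each of $w$, $w_t$, $w_{tt}$ equals $\Gamma^\beta u$ for some $\beta$ with $[\beta]\le j+3+3(k-l)\le[\alpha]$ and with fewer than $k$ angular derivatives. Thus $\mathcal H$ is bounded by the norms $\Norm{\Gamma^\beta u}_T$ of such terms. Induction on $k$, together with \eqref{eq.data} and \eqref{eq.cubic}, yields
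\begin{equation}\label{eq.N}
\cN(T)\lesssim\ve+\cN(T)\int_0^T\cS(t)^2\,dt .
\end{equation}

\section{The $L^\infty$ bound and the end of the proof of Theorem~\ref{thm.main}}

Suppose that $\en(T)\le1$, so that $\cS(t)\le1$ for $t\le T$. Applying $\Gamma^\alpha$ to \eqref{eq.normal} and using \eqref{eq.cubic}, we get
\[
|\pa_rD\Gamma^\alpha u|\lesssim\sum_{[\beta]\le[\alpha]+3}|D\Gamma^\beta u|\qquad([\alpha]\le27).
\]
The one-dimensional Sobolev inequality, used in $r$ and in $\theta$, reads
\[
\sup_\Sigma|g|^2\lesssim\sum_{i,l\in\{0,1\}}\int_1^\infty\!\!\int_0^{2\pi}|\pa_r^i\pa_\theta^lg|^2\,d\theta\,dr .
\]
We take $g=D\Gamma^\alpha u$ with $[\alpha]\le24$, and note that $|Dv|^2\,dr\simeq r^{-1}Q[v]\,ds$. With Lemma~\ref{lem.elem}\,(ii) this gives
\[
\cS(t)^2\lesssim\sum_{[\beta]\le30}\int r^{-1}Q[\Gamma^\beta u]\lesssim\sum_{[\beta]\le33}\int r^{-1}Q_*[\Gamma^\beta u].
\]
We bound the right side by the energy, and its time integral by Lemma~\ref{lem.elem}\,(i):
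\[
\sup_{t\le T}\cS(t)\lesssim\cN(T),\qquad\int_0^T\cS(t)^2\,dt\lesssim\cN(T)^2\log(2+T).
\]
Together with \eqref{eq.data} and \eqref{eq.N}, these two bounds prove Claim~\ref{claim}. It remains to prove Theorem~\ref{thm.linear}.

\section{Proof of the local energy estimate}\label{sec.linear}

\subsection{The multiplier}
Let $R\ge1$; all implicit constants below are independent of $R$. Primes denote derivatives of functions of $s$. We put
\[
\sigma=\sinh s,\qquad b=\frac R{R+\sigma},\qquad a=\tau b+\frac{\tau^2b^2}{2R},
\]
and define
\begin{equation}\label{eq.M}
M=2av_s+bv+\int_s^\infty b'(y)\,c(t,y)\,dy,\qquad c=\frac{\overline{\rho v}}{\bar\rho}.
\end{equation}
The first two terms form a Morawetz multiplier whose vector field vanishes on the boundary. The third makes $M$ vanish when $v$ is constant.

We have $0<b\le1$, $\tau b\le a\le\frac32b$ and
\begin{equation}\label{eq.b}
1-b=\frac{b\sigma}R,\qquad b'=-\frac{b^2\cosh s}R,\qquad b\cosh s\le R .
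\end{equation}
Consequently $a+b+|b'|\lesssim R/r$. From \eqref{eq.b} we get $(\tau b)'=(1-\tau^2)b-b(1-b)$ and
\begin{equation}\label{eq.split}
b(1-b)=\tau^2b(1-b)+(1-\tau^2)\sigma\,\frac{b^2}R .
\end{equation}
Hence
\[
a'=b-\tau^2b(2-b)-\eta,\qquad
\eta=\frac{b^2}R\Bigl((1-\tau^2)(\sigma-\tau)+\tau^2\,\frac{b\cosh s}R\Bigr).
\]
Since $\sigma-\tau=\tau(\cosh s-1)\le\tau\sigma$ and $(1-\tau^2)\sigma\le\tau$, we have $0\le\eta\le2\tau^2b^2/R$. (This is the purpose of the second term in $a$.) Using $\rho_s\ge2\tau\rho$, we find
\begin{equation}\label{eq.coeff}
\begin{aligned}
(a\rho)_s-b\rho&\ge(a'+2\tau^2b-b)\rho\ge(1-2/R)\,\tau^2b^2\rho,\\
b+a'&=2(1-\tau^2)b+\tau^2b^2-\eta\ge(1-2/R)\,b^2,\\
b-a'&\ge\tau^2b(2-b).
\end{aligned}
\end{equation}
Finally, $b''\le2b^3(1+\sigma^2)/R^2=2b(1-b)^2+2b^3/R^2$, so \eqref{eq.split} gives
\begin{equation}\label{eq.b2}
\tfrac12b''\le\tau^2b(1-b)+\frac{2b^2}R .
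\end{equation}

We also need to compare the two means of $v$. By Lemma~\ref{lem.rho}, $|\rho-\bar\rho|\lesssim1$. Therefore
\begin{equation}\label{eq.delta}
\delta:=c-\bar v=\frac{\overline{(\rho-\bar\rho)\tilde v}}{\bar\rho}
\qquad\text{satisfies}\qquad|\delta|\lesssim r^{-2}\bigl(\overline{\tilde v^2}\bigr)^{1/2}.
\end{equation}

\subsection{Positivity}
\begin{lemma}\label{lem.pos}
There is $R_0$, depending only on $\mathcal O$, such that if $R\ge R_0$ and $v_s|_{s=0}=0$, then
\[
\int(Lv)M\ge\frac d{dt}\int\rho v_tM+\frac12\int b^2Q_*[v].
\]
\end{lemma}

\begin{proof}
By the boundary condition,
\[
\int(Lv)M=\frac d{dt}\int\rho v_tM+B,\qquad
B=\int\bigl(-\rho v_tM_t+v_sM_s+v_\theta M_\theta\bigr).
\]
We insert \eqref{eq.M} and integrate by parts in $s$ the terms containing second derivatives of $v$. No boundary term appears, because $a(0)=0$. The result is
\[
B=\int\Bigl(\bigl((a\rho)_s-b\rho\bigr)v_t^2+(b+a')v_s^2+(b-a')v_\theta^2\Bigr)+I+J,
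\]
where
\[
I=-\int_0^\infty\overline{\rho v_t}\,\Bigl(\int_s^\infty b'c_t\,dy\Bigr)ds,\qquad
J=\int b'v_s(v-c).
\]

Put $W(t,s)=\int_0^s\overline{\rho v_t}\,dy$. By the choice of $c$ we have $c_t=W_s/\bar\rho$. The function
\[
\kappa=-\frac{b'}{\bar\rho}=\frac{b^2}R\cdot\frac{\cosh s}{\bar\rho}
\]
decreases to zero, since $\bar\rho\,'\ge2\tau\bar\rho$. As $W$ is bounded and vanishes at $s=0$, Fubini's theorem gives
\[
I=\int_0^\infty\kappa\,WW_s\,ds=-\frac12\int_0^\infty\kappa'\,W^2\,ds\ge0 .
\]

Next, $v-c=\tilde v-\delta$, so that $\overline{v_s(v-c)}=\frac12\pa_s\overline{\tilde v^2}-\bar v_s\delta$. Since $b'(0)<0$, integration by parts gives
\[
J\ge-\frac12\int b''\,\tilde v^2-\int|b'\,\bar v_s\,\delta| .
\]
We estimate the first term by \eqref{eq.b2} and Wirtinger's inequality, and the second by \eqref{eq.b} and \eqref{eq.delta}:
\[
J\ge-\int\tau^2b(1-b)\,v_\theta^2-\frac CR\int b^2\,(v_s^2+\tilde v^2).
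\]
By Lemma~\ref{lem.elem}\,(ii) with $\omega=b^2$, the last integral is $\lesssim\int b^2Q_*[v]$. We combine these bounds with \eqref{eq.coeff}, noting that $\tau^2b(2-b)-\tau^2b(1-b)\ge\tau^2b^2$. This gives $B\ge(1-C/R)\int b^2Q_*[v]$, and the lemma follows.
\end{proof}

\subsection{The size of the multiplier}
\begin{lemma}\label{lem.size}
We have $\|rM\|^2\lesssim R^2E[v]$ and $\int_0^T\|M\|^2\,dt\lesssim R^2\Norm v_T^2$.
\end{lemma}

\begin{proof}
Writing $c=\bar v+\delta$ in \eqref{eq.M} and integrating by parts, we eliminate the undifferentiated mean:
\[
M=2av_s+b\tilde v+\int_s^\infty(b'\delta-b\bar v_s)\,dy .
\]
Let $g=\bigl(\overline{v_s^2+\tilde v^2}\bigr)^{1/2}$. By \eqref{eq.delta} and the bound $a+b+|b'|\lesssim R/r$,
\[
\bigl(\overline{M^2}\bigr)^{1/2}\lesssim R\Bigl(e^{-s}g(s)+\int_s^\infty e^{-y}g(y)\,dy\Bigr).
\]
For $\lambda>0$, Young's inequality with the kernel $e^{-\lambda(y-s)}$, $y>s$, gives
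\[
\|r^\lambda M\|\lesssim(1+\lambda^{-1})\,R\,\|r^{\lambda-1}g\| .
\]
The first assertion is the case $\lambda=1$, by Wirtinger's inequality. The second follows from the case $\lambda=1/4$ and Lemma~\ref{lem.elem}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.linear}}
Put $X=\Norm v_T$, which is finite, and $Y=\int_0^T\|rF\|\,dt+\mathcal H$. The energy identity is
\[
\frac12\frac d{dt}E[v]=\int\rho Fv_t+\int hv_t .
\]
The time integral of the first term is $O(YX)$. The second term is present only if $\bar v\equiv0$. In that case we write
\[
hv_t=h\,\tau v_t+\pa_t\bigl((1-\tau)hv\bigr)-h_t\,(1-\tau)v .
\]
Since $v=\tilde v$ and $1-\tau\lesssim r^{-2}$, Wirtinger's inequality and Lemma~\ref{lem.elem} give
\[
\sup_{t\le T}\|v\|\le X,\qquad\int_0^T\bigl(\|\tau v_t\|^2+\|(1-\tau)v\|^2\bigr)\,dt\lesssim X^2 .
\]
So this term also contributes $O(YX)$, and
\begin{equation}\label{eq.energy}
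\sup_{t\le T}E[v](t)\lesssim E[v](0)+YX .
\end{equation}

Now let $R\ge R_0$. We integrate the inequality of Lemma~\ref{lem.pos} over $[0,T]$ and use Lemma~\ref{lem.size}. Since $b\ge1/2$ for $r\le R$,
\begin{align*}
\int_0^T\!\!\int_{r\le R}Q_*[v]\,dt
&\lesssim\sup_{t\le T}\|rv_t\|\,\|rM\|+\int_0^T\bigl(\|rF\|\,\|rM\|+\|h\|\,\|M\|\bigr)\,dt\\
&\lesssim R\,\Bigl(\sup_{t\le T}E[v](t)+YX\Bigr).
\end{align*}
The range $1\le R\le R_0$ is covered by the case $R=R_0$. With \eqref{eq.energy} we conclude that $X^2\lesssim E[v](0)+YX$, that is, $X\lesssim E[v](0)^{1/2}+Y$. This proves Theorem~\ref{thm.linear}, and with it Theorem~\ref{thm.main}.\qed

\begin{thebibliography}{LLWW20}

\bibitem[G93]{G93}
{\sc P. Godin},
{\it Lifespan of solutions of semilinear wave equations in two space dimensions},
Comm. Partial Differential Equations {\bf 18} (1993), 895--916.

\bibitem[HM23]{HM23}
{\sc K. Hepditch and J. Metcalfe},
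{\it A local energy estimate for $2$-dimensional Dirichlet wave equations},
Involve {\bf 16} (2023), 483--492.

\bibitem[HY26]{HY26}
{\sc F. Hou and H. Yin},
{\it Almost global solutions of 2-D quadratic quasilinear wave equations in exterior domains without the second null condition},
arXiv:2611.01471.

\bibitem[HYY26]{HYY26}
{\sc F. Hou, H. Yin, and M. Yuan},
{\it Long time smooth solutions of 2-D quadratic quasilinear wave equations in exterior domains with Neumann boundary conditions},
arXiv:2602.14019.

\bibitem[KKL13]{KKL13}
{\sc S. Katayama, H. Kubo, and S. Lucente},
{\it Almost global existence for exterior Neumann problems of semilinear wave equations in $2$D},
Commun. Pure Appl. Anal. {\bf 12} (2013), 2331--2360; arXiv:1208.3531.

\bibitem[KSS02]{KSS02}
{\sc M. Keel, H. F. Smith, and C. D. Sogge},
{\it Almost global existence for some semilinear wave equations},
J. Anal. Math. {\bf 87} (2002), 265--279.

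\bibitem[K14]{K14}
{\sc H. Kubo},
{\it Almost global existence for nonlinear wave equations in an exterior domain in two space dimensions},
J. Differential Equations {\bf 257} (2014), 2765--2800; arXiv:1204.3725.

\bibitem[LLWW20]{LLWW20}
{\sc N.-A. Lai, M. Liu, K. Wakasa, and C. Wang},
{\it Lifespan estimates for $2$-dimensional semilinear wave equations in asymptotically Euclidean exterior domains},
arXiv:2006.12192.

\bibitem[LRX25]{LRX25}
{\sc N.-A. Lai, C. Ren, and W. Xu},
{\it Long-time existence of quasilinear wave equations exterior to star-shaped obstacle in $2$D},
arXiv:2507.06897.

\bibitem[MS05]{MS05}
{\sc J. Metcalfe and C. D. Sogge},
{\it Hyperbolic trapped rays and global existence of quasilinear wave equations},
Invent. Math. {\bf 159} (2005), 75--117.

\bibitem[MS06]{MS06}
{\sc J. Metcalfe and C. D. Sogge},
{\it Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods},
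SIAM J. Math. Anal. {\bf 38} (2006), 188--209.

\bibitem[M75]{M75}
{\sc C. S. Morawetz},
{\it Decay for solutions of the exterior problem for the wave equation},
Comm. Pure Appl. Math. {\bf 28} (1975), 229--264.

\bibitem[P92]{P92}
{\sc Ch. Pommerenke},
{\it Boundary Behaviour of Conformal Maps},
Grundlehren Math. Wiss. {\bf 299}, Springer, Berlin, 1992.

\bibitem[SS03]{SS03}
{\sc P. Secchi and Y. Shibata},
{\it On the decay of solutions to the 2D Neumann exterior problem for the wave equation},
J. Differential Equations {\bf 194} (2003), 221--236.

\bibitem[SN89]{SN89}
{\sc Y. Shibata and G. Nakamura},
{\it On a local existence theorem of Neumann problem for some quasilinear hyperbolic systems of 2nd order},
Math. Z. {\bf 202} (1989), 1--64.

\bibitem[S05]{S05}
{\sc J. Sterbenz},
{\it Angular regularity and Strichartz estimates for the wave equation}, with an appendix by I.~Rodnianski,
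Int. Math. Res. Not. {\bf 2005}, no.~4, 187--231.

\end{thebibliography}
\end{document}
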